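\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{sclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bs}[1]{\|{#1}\|}
\newcommand{\Sig}{\Sigma^1_1}
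\newcommand{\Pii}{\Pi^1_1}
\newcommand{\jz}{$(\vee,0)$}
\newcommand{\jzu}{$(\vee,0,1)$}

\begin{document}

\title[Congruence lattices form a complete analytic class]
{Congruence lattices of lattices form a complete analytic class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lattice; congruence; distributive semilattice; variety; hypergraph; property~B; complete analytic set; absoluteness}
\subjclass[2020]{06B10, 06B15, 06A12. Secondary 06B20, 03E15, 03E35}

\begin{abstract}
To every hypergraph $H$ we attach a distributive algebraic lattice that is the congruence lattice of a lattice if and only if $H$ is $2$-colorable. We deduce that the congruence lattices of lattices form a $\Sig$-complete class, already for $\aleph_2$ compact elements, and that the same holds for every nondistributive variety of lattices. So the characterization problem left by the negative solution of Dilworth's Congruence Lattice Problem has no solution by a universal second-order sentence, even an infinitary one. We also give an explicit distributive algebraic lattice that is the congruence lattice of a lattice if and only if the Continuum Hypothesis fails.
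\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For a lattice $L$, let $\Con L$ be its congruence lattice and $\Conc L$ the \jz-semilattice of its finitely generated congruences. The former is the ideal lattice of the latter, so each determines the other. A \jz-semilattice is \emph{representable in a class~$\cC$} of lattices, if it is isomorphic to $\Conc L$ for some $L\in\cC$. It is \emph{representable}, if this holds with $\cC$ the class of all lattices. A \emph{hypergraph} $H=(V,\cE)$ consists of a set~$V$ of vertices and a nonempty set~$\cE$ of \emph{edges}, which are subsets of~$V$, possibly infinite, with at least two elements. It is \emph{$2$-colorable} (or has \emph{property~B}), if some map $V\to\{0,1\}$ is constant on no edge.

We prove the following two results (cf. Section~\ref{S:Proof} and Theorem~\ref{T:Complete}).

\begin{thmA}
Let $\cV$ be a nondistributive variety of lattices and let $\kappa\geq\aleph_2$ be a cardinal. Let $H$ be a hypergraph with at most $\kappa$ vertices and at most $\kappa$ edges, each edge having fewer than $\kappa$ elements. One can construct a distributive \jzu-semilattice $S(H)$, of cardinality $\kappa$, with the following properties.
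\begin{enumerate}
\item If $H$ is $2$-colorable, then $S(H)\cong\Conc L$ for a bounded, locally finite lattice $L\in\cV$.
\item If $H$ is not $2$-colorable, then $S(H)$ is not isomorphic to $\Conc L$ for any lattice~$L$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $\cV$ be a nondistributive variety of lattices, for example the variety of all lattices, and let $\kappa\geq\aleph_2$ be a cardinal that is not weakly inaccessible. Among semilattices with at most $\kappa$ elements, those representable in~$\cV$ form a $\Sig$-complete class.
\end{thmB}

Representability is an existential second-order property, as it asserts that a certain lattice exists. Theorem~B says that every existential second-order property of structures of size~$\kappa$ reduces continuously to it. The theorems are proved in ZFC, and they have the following consequences (cf. Section~\ref{S:Conseq}).
\begin{itemize}
\item No universal second-order sentence characterizes the representable semilattices, even if conjunctions and quantifier strings of arbitrary infinite length are allowed. In particular, no set of forbidden configurations does.
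\item An explicit semilattice of cardinality $\aleph_2$ is representable if and only if $2^{\aleph_0}>\aleph_1$. Under the Continuum Hypothesis it is not representable, and the same semilattice becomes representable after adding Cohen reals.
\item Non-representability does not reflect to $\aleph_2$, or to any other fixed cardinal. In every successor cardinality $\kappa\geq\aleph_2$, some non-representable semilattice is the union of a continuous chain of smaller representable ones.
\end{itemize}

We now recall the background. Congruence lattices of general algebras have a simple description: by Gr\"atzer and Schmidt~\cite{GrSc63}, they are exactly the algebraic lattices. Congruence lattices of lattices are, in addition, distributive~\cite{FuNa42}. Dilworth's Congruence Lattice Problem (CLP) asked whether this is the whole description, that is, whether every distributive \jz-semilattice is representable; see the survey~\cite{CLPSurv}. The answer is positive in cardinality at most~$\aleph_1$, by Huhn~\cite{Huhn89}. Hence, for the variety of all lattices, the bound~$\aleph_2$ in both theorems is optimal. Wehrung~\cite{CLP} answered CLP in the negative, with a counterexample of cardinality $\aleph_{\omega+1}$. R\r{u}\v{z}i\v{c}ka~\cite{Ruzi08} lowered the cardinality to~$\aleph_2$, and Plo\v{s}\v{c}ica~\cite{Plos08} gave further counterexamples.

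These results refute the proposed description, and leave open whether another one can replace it. The same question arises for each variety of lattices. Distributive lattices represent exactly the generalized Boolean semilattices. For the varieties generated by the lattices $M_n$, Plo\v{s}\v{c}ica found topological descriptions in small cardinalities and new obstructions at~$\aleph_2$~\cite{Plos00,Plos03}. Gillibert~\cite{Gill09,Gill12} compared the congruence classes of different varieties. By Theorem~B, the class attached to a variety of lattices has the largest possible logical complexity as soon as the variety is not distributive.

The closest results that we know concern other classes. Wehrung~\cite{AntiElem,ProjCl} proved that several images of functors, such as the class of posets of finitely generated ideals of rings, are not definable in infinitary logic, and that their complements are not projective classes. Greenberg, Turetsky, and Westrick~\cite{GTW} proved, assuming $V=L$, that freeness of abelian groups is $\Sig$-complete at the uncountable regular cardinals that are not weakly compact. For congruence lattices of finite algebras, algorithmic undecidability was recently announced in~\cite{OAI}.

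Our proof rests on a choice that a representing lattice has to make. In $S(H)$ there are many decompositions of the top element into two parts. Each of them is realized by a finite chain in the lattice, and a maximality argument determines which of the two parts comes last along that chain. These choices define a $2$-coloring of the vertices. Each edge is encoded by a cycle, transfinite if the edge is infinite, and a monochromatic edge would orient a whole cycle in one direction, which is impossible. Conversely, a good coloring orients the cycles so that a representing lattice can be written down.

Several ingredients are borrowed. The computation in Lemma~\ref{L:Erosion} is Wehrung's Erosion Lemma \cite[Lemma~5.1]{CLP}, combined with a finite substitute for his Evaporation Lemma. The choice of indices in Section~\ref{S:Proof} is the argument behind Kuratowski's Free Set Theorem~\cite{Kura51}. The use of three generators of $M_3$ or $N_5$ goes back to~\cite{PTW}, and $S(H)$ is built like the condensates of~\cite{Gill09,Larder}. The idea that a lifting must orient certain chains consistently appears in~\cite{Gill12}. The proofs below do not depend on any of these results.

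\section{Basic concepts}\label{S:Basic}

A \jz-semilattice is \emph{distributive}, if $c\leq a\vee b$ implies $c=a'\vee b'$ for some $a'\leq a$ and $b'\leq b$. This property passes to directed unions. A \jz-homomorphism $\mu$ is \emph{weakly distributive}, if $\mu(x)\leq y_0\vee y_1$ implies $x\leq x_0\vee x_1$ for some $x_0,x_1$ with $\mu(x_i)\leq y_i$. Isomorphisms are weakly distributive.

Let $\Theta_L(x,y)$ denote the congruence of $L$ generated by $(x,y)$. For a lattice~$L$, say that a map $d\colon L\times L\to S$ \emph{represents} $S$, if $\Theta_L(x,y)\mapsto d(x,y)$ extends to an isomorphism from $\Conc L$ onto~$S$. We use three standard facts; see~\cite{LTF,CLPSurv}.
\begin{itemize}
\item[(F1)] If $d_i\colon L_i\times L_i\to S_i$ represents $S_i$ for each $i<n$, then the componentwise map on $\prod_{i<n}L_i$ represents $\prod_{i<n}S_i$.
\item[(F2)] Let $L=\bigcup_iL_i$ and $S=\bigcup_iS_i$ be increasing unions, over the same directed set, of sublattices and of \jz-subsemilattices. If the restriction of $d$ to each $L_i$ represents $S_i$, then $d$ represents~$S$.
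\item[(F3)] If a $0,1$-sublattice $D$ of a Boolean algebra $B$ generates $B$, then the symmetric difference $(x,y)\mapsto x\sd y$ on $D$ represents~$B$.
\end{itemize}

For an ordinal $\lambda\geq1$, the interval $[0,\lambda]$ is a compact zero-dimensional space in the order topology. We view it as a \emph{cycle}, by setting $k'=k+1$ for $k<\lambda$ and $\lambda'=0$. An \emph{orientation} of the cycle declares each $k\leq\lambda$ to be either \emph{forward} or \emph{backward}. A subset $U$ of $[0,\lambda]$ is then \emph{monotone}, if $k\in U\Rightarrow k'\in U$ for every forward~$k$, and $k'\in U\Rightarrow k\in U$ for every backward~$k$.

\begin{lemma}[Cycle Lemma]\label{L:Cycle}\hfill
\begin{enumerate}
\item A nonempty closed subset of $[0,\lambda]$ that is stable under $k\mapsto k'$ is equal to $[0,\lambda]$.
\item If an orientation has both forward and backward elements, then the monotone clopen sets separate the points of $[0,\lambda]$.
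\end{enumerate}
\end{lemma}

\begin{proof}
(1) By transfinite induction, the set contains all ordinals of $[0,\lambda]$ above any one of its members. So it contains $\lambda$, hence $0$, hence everything.

(2) Let $x<y\leq\lambda$. The interval $[x,y)$ and its complement are nonempty, so there are elements of opposite orientations, one in each of these two sets. Call them $m$ and $n$, with $m<n$. The clopen interval $I=(m,n]$ contains exactly one of $x$, $y$. Moreover, $m\notin I$, $m'\in I$, $n\in I$, $n'\notin I$, and $k\in I\Leftrightarrow k'\in I$ for all other~$k$. Thus $I$ is monotone if $m$ is forward, and the complement of $I$ is monotone if $m$ is backward.
\end{proof}

\section{The semilattice of a hypergraph}\label{S:Constr}

We fix $\cV$, $\kappa$, and $H=(V,\cE)$ as in Theorem~A.

\subsection{A finite lattice}
We need a finite self-dual lattice $K\in\cV$ with elements $g_1,g_2,g_3$ such that
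\begin{equation}\label{Eq:K}
g_1\text{ and }g_2\text{ are incomparable, and }g_3\text{ is a complement of both.}
\end{equation}
If $M_3\in\cV$, take $K=M_3$ with its three atoms. Otherwise $\cV$ contains the pentagon $N_5=\{0,a,b,c,1\}$, where $a<b$. Take the seven-element sublattice of $N_5\times N_5$ generated by $g_1=(a,b)$, $g_2=(b,a)$, and $g_3=(c,c)$. The construction depends on $\cV$ only through~$K$.

Write the points of the cube $\{0,1\}^3$ as $(\eps_1,\eps_2,\eps_3)$. Let $\cP_l$ be the Boolean algebra of all subsets of the cube that do not depend on~$\eps_l$. Call the members of $\cP_1\cup\cP_2\cup\cP_3$ \emph{flat}. With $G_i=\{\eps_i=1\}$, the flat upper sets are
\[
\es,\quad\{0,1\}^3,\quad G_i,\quad G_i\cap G_j,\quad G_i\cup G_j\qquad(i\neq j).
\]
Let $e_1$ send them to $0$, $1$, $g_i$, $g_i\wedge g_j$, $g_i\vee g_j$, respectively. Put $K_1=K$, and let $K_0$ be the dual of~$K$, so that $\Con K_0=\Con K$. For a flat lower set $A$, put $e_0(A)=e_1(\{0,1\}^3\setminus A)$. For the sake of uniformity, we call upper sets \emph{$1$-sets} and lower sets \emph{$0$-sets}.

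\begin{lemma}\label{L:Cube}
There is a map $\sigma$ from the flat sets to $\Con K$ such that the following statements hold, for all $l\in\{1,2,3\}$ and $c\in\{0,1\}$.
\begin{enumerate}
\item The restriction of $\sigma$ to $\cP_l$ is a \jzu-homomorphism.
\item The map $e_c$ is a $0,1$-homomorphism from the lattice of $c$-sets in $\cP_l$ to~$K_c$, and $\Theta_K(e_c(A),e_c(A'))=\sigma(A\sd A')$ for all $c$-sets $A,A'\in\cP_l$.
\item $\sigma\{\eps_1=\eps_3=c\}=\sigma\{\eps_2=\eps_3=c\}=0$.
\item $\sigma\{\eps_1=1-c,\ \eps_2=c\}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper sets in $\cP_l$ form the free bounded lattice on the two $G_i$ with $i\neq l$, so $e_1$ is a $0,1$-homomorphism on them. By (F3), it induces a \jzu-homomorphism $\sigma_l\colon\cP_l\to\Con K$ with $\sigma_l(A\sd A')=\Theta_K(e_1(A),e_1(A'))$ for upper sets $A,A'\in\cP_l$. A set lying in two of the algebras $\cP_l$ is an upper set or the complement of one. Hence the maps $\sigma_l$ agree wherever two of them are defined, and we let $\sigma$ be their union. This gives (1), and (2) for $c=1$. Taking complements gives (2) for $c=0$.

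The congruences in (3) are $\Theta_K(0,g_i\wedge g_3)$ and $\Theta_K(g_i\vee g_3,1)$, and those in (4) are $\Theta_K(g_1\wedge g_2,g_i)$, for $i\in\{1,2\}$. Now apply~\eqref{Eq:K}.
\end{proof}

\subsection{Coordinates and links}
Enumerate each edge without repetitions, as
\[
E=\{v_{E,k}\mid k\leq\lambda_E\},\qquad\text{where }1\leq\lambda_E<\kappa.
\]
Let $\Xi$ be the disjoint union of the following two sets of \emph{coordinates}, each coordinate~$\xi$ carrying a space~$\Lambda_\xi$.
\begin{itemize}
\item The \emph{vertex coordinates} $\beta\in V\times\omega_1$, with $\Lambda_\beta=\{0,1\}$.
\item The \emph{edge coordinates} $\alpha=(E,b,\gamma)\in\cE\times\{0,1\}\times\kappa$, with $\Lambda_\alpha=[0,\lambda_E]$.
\end{itemize}
Put $X=\prod_{\xi\in\Xi}\Lambda_\xi$. We write $[\xi=a]$ for $\{t\in X\mid t(\xi)=a\}$, and $[\xi\neq a]$ for its complement. The letter $F$ always denotes a finite subset of~$\Xi$. Let $B_F$ be the Boolean algebra of all clopen subsets of $X$ that depend only on the coordinates in~$F$. For a finite set~$Y$, let $C_F(Y)$ be the set of all locally constant maps $X\to Y$ that depend only on the coordinates in~$F$.

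\begin{definition}
A \emph{link over an edge $E$} is a triple $p=(\alpha,\beta,\delta)$, where $\alpha=(E,b,\gamma)$ is an edge coordinate and $\beta,\delta$ are distinct elements of $\{v\}\times\omega_1$, for some $v\in E$. We call $v$ the \emph{vertex of~$p$}. If $v=v_{E,k}$, we put
\begin{equation}\label{Eq:ap}
a_p(b)=k'\qquad\text{and}\qquad a_p(1-b)=k,
\end{equation}
where $k'$ is computed in the cycle $\Lambda_\alpha$. We write $p\subseteq F$ if $\alpha,\beta,\delta\in F$.
\end{definition}

Each $F$ contains only finitely many links. For a link $p=(\alpha,\beta,\delta)$, a point $t\in X$, and a clopen set $U\subseteq X$, put
\[
U^{p,t}=\bigl\{(\eps_1,\eps_2,\eps_3)\bigm|
t[\alpha\mapsto a_p(\eps_1),\ \beta\mapsto\eps_2,\ \delta\mapsto\eps_3]\in U\bigr\},
\]
where the brackets indicate that three entries of $t$ are replaced. The map $U\mapsto U^{p,t}$ is a Boolean homomorphism. It sends $B_F$ into $\cP_1$, $\cP_2$, or $\cP_3$, if $F$ omits $\alpha$, $\beta$, or~$\delta$, respectively. So whenever $p\not\subseteq F$, the rule
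\[
\sigma_p(U)(t)=\sigma(U^{p,t})
\]
defines a \jzu-homomorphism $\sigma_p\colon B_F\to C_F(\Con K)$. The value $\sigma_p(U)$ does not depend on the choice of~$F$.

\begin{definition}
Let $P$ be a set of links. We denote by $S_F(P)$ the set of all families $s=\bigl(\bs{s},(s_p)_{p\in P}\bigr)$ such that $\bs{s}\in B_F$, all $s_p$ belong to $C_F(\Con K)$, and
\begin{equation}\label{Eq:Generic}
s_p=\sigma_p(\bs{s})\quad\text{whenever }p\not\subseteq F.
\end{equation}
For $Z\subseteq\Xi$, put $S_Z(P)=\bigcup_{F\subseteq Z}S_F(P)$, ordered componentwise, and put $S(P)=S_\Xi(P)$. We write $S(H)$ for $S(P)$ when $P$ is the set of all links.
\end{definition}

For each $s\in S(P)$ we fix a finite set $\supp s$ such that $s\in S_{\supp s}(P)$.

\begin{lemma}\label{L:Distr}
The poset $S(P)$ is a distributive \jzu-semilattice of cardinality~$\kappa$, with joins computed componentwise. Each $S_Z(P)$ is a \jzu-subsemilattice. For each $\xi\in\Xi$, there are $s_0,s_1\in S(P)$ such that $s_0\vee s_1=1$, $\bs{s_0}=[\xi=0]$, and $\bs{s_1}=[\xi\neq0]$.
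\end{lemma}

\begin{proof}
The sets $S_F(P)$ increase with $F$. Since the maps $\sigma_p$ are \jzu-homomorphisms, each $S_F(P)$ contains $0$ and $1$ and is closed under componentwise joins. Forgetting the components prescribed by~\eqref{Eq:Generic} gives an isomorphism
\begin{equation}\label{Eq:SF}
S_F(P)\cong B_F\times\prod_{p\in P,\ p\subseteq F}C_F(\Con K).
\end{equation}
The right-hand side is a distributive lattice with fewer than $\kappa$ elements. As $|\Xi|=\kappa$, the first two assertions follow. Since a singleton contains no link, $S_{\{\xi\}}(P)\cong B_{\{\xi\}}$, which gives the last one.
\end{proof}

\section{From colorings to lattices}\label{S:Lift}

\begin{proposition}\label{P:Lift}
Let $P$ be a set of links. Suppose that a map $\chi\colon V\to\{0,1\}$ is nonconstant on every edge over which $P$ has a link. Then, for every $Z\subseteq\Xi$, there is a bounded lattice $L$, in the variety generated by~$K$, such that $\Conc L\cong S_Z(P)$.
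\end{proposition}

\begin{proof}
For $p\in P$, let $\chi(p)$ be the color of the vertex of~$p$. Let $D_F$ be the set of all $U\in B_F$ such that $U^{p,t}$ is a $\chi(p)$-set, for all $p\in P$ and $t\in X$. It is a $0,1$-sublattice of~$B_F$, and it increases with~$F$.

\begin{sclaim}
The lattice $D_F$ generates the Boolean algebra $B_F$.
\end{sclaim}

\begin{proof}[Proof of Claim]
On a compact space, a Boolean algebra of clopen sets that separates points contains all clopen sets. So it suffices to show that $D_{\{\xi\}}$ separates the points of $\Lambda_\xi$, for each coordinate~$\xi$. Links not involving $\xi$ impose no condition on the members of $B_{\{\xi\}}$.

If $\xi\in\{v\}\times\omega_1$, then every link of $P$ involving $\xi$ has color $\chi(v)$. Hence $[\xi=\chi(v)]$ belongs to $D_{\{\xi\}}$.

Now let $\xi=(E,b,\gamma)$. We may assume that $P$ has a link over $E$, as otherwise $D_{\{\xi\}}=B_{\{\xi\}}$. Declare $k\leq\lambda_E$ forward if $\chi(v_{E,k})=b$, and backward otherwise. Both cases occur. A link $p\in P$ of color $c$ that involves $\xi$ imposes, on a clopen set $U\subseteq\Lambda_\xi$, the condition $a_p(1-c)\in U\Rightarrow a_p(c)\in U$. By~\eqref{Eq:ap}, every monotone set satisfies it. Lemma~\ref{L:Cycle}(2) applies.
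\end{proof}

Let $L_F$ be the set of all families $x=\bigl(\bs{x},(x_p)_{p\in P}\bigr)$ such that $\bs{x}\in D_F$, $x_p\in C_F(K_{\chi(p)})$ for all $p\in P$, and
\begin{equation}\label{Eq:GenericL}
x_p(t)=e_{\chi(p)}\bigl(\bs{x}^{p,t}\bigr)\quad\text{for all }t\in X,\text{ whenever }p\not\subseteq F.
\end{equation}
By Lemma~\ref{L:Cube}(2), formula~\eqref{Eq:GenericL} defines a $0,1$-homomorphism $D_F\to C_F(K_{\chi(p)})$. So $L_F$ is a bounded lattice under the componentwise operations, and
\begin{equation}\label{Eq:LF}
L_F\cong D_F\times\prod_{p\in P,\ p\subseteq F}C_F(K_{\chi(p)}).
\end{equation}
These lattices increase with $F$. Put $L=\bigcup_{F\subseteq Z}L_F$. As $K_0\cong K$ and $D_F$ is distributive, $L$ lies in the variety generated by~$K$.

For $x,y\in L$, define $d(x,y)$ by
\[
\bs{d(x,y)}=\bs{x}\sd\bs{y},\qquad d(x,y)_p(t)=\Theta_K\bigl(x_p(t),y_p(t)\bigr).
\]
By Lemma~\ref{L:Cube}(2) again, $d$ maps $L_F\times L_F$ into $S_F(P)$. Under the isomorphisms~\eqref{Eq:SF} and~\eqref{Eq:LF}, it acts factor by factor. On the factor $D_F$, it represents~$B_F$, by the Claim and (F3). The factor $C_F(K_c)$ is a directed union of finite powers of~$K_c$, indexed by the finite partitions of $X$ in~$B_F$. So on that factor $d$ represents $C_F(\Con K)$, by (F1) and (F2). By (F1), the restriction of $d$ to $L_F$ represents $S_F(P)$. By (F2), $d$ represents $S_Z(P)$.
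\end{proof}

\section{Distances and erosion}\label{S:Erosion}

We turn to the converse. Fix a set $P$ of links. Let $L$ be either a lattice, or any algebra equipped with a join-semilattice operation that has a largest element and is compatible with all congruences of~$L$. Suppose that $\mu\colon\Conc L\to S(P)$ is a weakly distributive \jz-homomorphism with $1$ in its range. The next lemma records all that we need about $L$ and~$\mu$.

\begin{lemma}\label{L:Dist}
There are a \jzu-semilattice $M$ and a map $d\colon M\times M\to S(P)$ with the following properties, for all $x,y,z\in M$.
\begin{itemize}
\item[(D1)] $d(x,x)=0$, $d(x,y)=d(y,x)$, and $d(x,z)\leq d(x,y)\vee d(y,z)$.
\item[(D2)] $d(x\vee z,y\vee z)\leq d(x,y)$.
\item[(D3)] $\bs{d(0,1)}\neq\es$.
\item[(D4)] For each $\xi\in\Xi$, there is a finite chain $0=z^\xi_0\leq z^\xi_1\leq\dots\leq z^\xi_{n(\xi)}=1$ in~$M$ such that each set $\bs{d(z^\xi_i,z^\xi_{i+1})}$ is contained in $[\xi=0]$ or in $[\xi\neq0]$.
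\end{itemize}
\end{lemma}

\begin{proof}
As $1$ is in the range of $\mu$, there are $u,w\in L$ with $\bs{\mu\Theta_L(u,w)}\neq\es$. If $L$ is a lattice, we may assume that $u\leq w$, and we put $r(z)=(z\vee u)\wedge w$. In the other case, as $\Theta_L(u,w)\subseteq\Theta_L(u,1)\vee\Theta_L(w,1)$, we may assume that $w=1$, and we put $r(z)=z\vee u$. In both cases, $r$ is a retraction of $L$ onto $M=[u,w]$ that preserves all congruences of~$L$. Put $d(x,y)=\mu\Theta_L(x,y)$. Then (D1)--(D3) hold.

Given $\xi$, take $s_0,s_1$ as in Lemma~\ref{L:Distr}. Since $\mu\Theta_L(u,w)\leq s_0\vee s_1$, weak distributivity gives a finite sequence $u=y_0,y_1,\dots,y_n=w$ in $L$ such that each $\mu\Theta_L(y_i,y_{i+1})$ lies below $s_0$ or below~$s_1$. The elements $z^\xi_i=r(y_0)\vee\dots\vee r(y_i)$ satisfy~(D4).
\end{proof}

We fix $M$, $d$, and the chains in (D4), and we put $N(x)=\bs{d(x,1)}$ for $x\in M$. It follows from (D1) and (D2) that
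\begin{equation}\label{Eq:N}
N(x\vee y)\subseteq N(x)\qquad\text{and}\qquad
\bs{d(x\vee y,x\vee z)}\subseteq N(x)\cap\bs{d(y,z)}.
\end{equation}

\begin{lemma}[Erosion along a link]\label{L:Erosion}
Let $p=(\alpha,\beta,\delta)\in P$, let $b\in\{0,1\}$, and let $x,y\in M$ satisfy
\[
N(x)\cap[\alpha=a_p(b)]=\es\qquad\text{and}\qquad N(y)\subseteq[\beta=b].
\]
Write $w_i=z^\delta_i$. Suppose that $\delta\notin\supp d(x\vee y,1)$, and that for all $i<n(\delta)$,
\[
\beta\notin\supp d(x\vee w_i,x\vee w_{i+1})\qquad\text{and}\qquad
\alpha\notin\supp d(y\vee w_i,y\vee w_{i+1}).
\]
Then $N(x\vee y)\cap[\alpha=a_p(1-b)]=\es$.
\end{lemma}

\begin{proof}
Put $s=d(x\vee y,1)$, and suppose that $t\in\bs{s}$ with $t(\alpha)=a_p(1-b)$. As $\bs{s}\subseteq N(y)$, we have $t(\beta)=b$. Since $\delta\notin\supp s$, the set $\bs{s}^{p,t}$ belongs to $\cP_3$ and contains $\{\eps_1=1-b,\ \eps_2=b\}$. By~\eqref{Eq:Generic} and Lemma~\ref{L:Cube}(1,4),
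\[
s_p(t)=\sigma\bigl(\bs{s}^{p,t}\bigr)\neq0.
\]

For each $i<n(\delta)$ we define $s^i\in S(P)$, according to the two cases in~(D4).

If $\bs{d(w_i,w_{i+1})}\subseteq[\delta=1-b]$, put $s^i=d(x\vee w_i,x\vee w_{i+1})$. By~\eqref{Eq:N}, the set $\bs{s^i}^{p,t}$ is contained in $\{\eps_1=\eps_3=1-b\}$. It belongs to $\cP_2$, since $\beta\notin\supp s^i$.

Otherwise $\bs{d(w_i,w_{i+1})}\subseteq[\delta=b]$, and we put $s^i=d(y\vee w_i,y\vee w_{i+1})$. By~\eqref{Eq:N}, the set $\bs{s^i}^{p,t}$ is contained in $\{\eps_2=\eps_3=b\}$. It belongs to $\cP_1$, since $\alpha\notin\supp s^i$.

In both cases $s^i_p(t)=0$, by~\eqref{Eq:Generic} and Lemma~\ref{L:Cube}(1,3). However, (D1) and (D2) yield
\[
s\leq\bigvee_{i<n(\delta)}d(x\vee y\vee w_i,\ x\vee y\vee w_{i+1})\leq\bigvee_{i<n(\delta)}s^i.
\]
Hence $s_p(t)=0$, a contradiction.
\end{proof}

\section{From lattices to colorings}\label{S:Proof}

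\begin{proposition}\label{P:Color}
Let $P$, $L$, and $\mu$ be as in Section~\textup{\ref{S:Erosion}}. There is a map $\chi\colon V\to\{0,1\}$ that is nonconstant on every edge $E$ such that $P$ contains all links over~$E$.
\end{proposition}

\begin{proof}
We first define $\chi$. By (D3) and Zorn's Lemma, there is a maximal \jz-subsemilattice $I$ of $M$ with the property that $N(x)\neq\es$ for all $x\in I$. Note that $1\notin I$.

Let $\beta$ be a vertex coordinate. There is $i$ such that $z^\beta_i\in I$ and $z^\beta_{i+1}\notin I$. By the maximality of $I$, there is $y\in I$ with $N(y\vee z^\beta_{i+1})=\es$. Put $x_\beta=y\vee z^\beta_i$. By (D1) and (D2), $N(x_\beta)$ is contained in $\bs{d(z^\beta_i,z^\beta_{i+1})}$. So by (D4), there is $b_\beta\in\{0,1\}$ such that
\begin{equation}\label{Eq:xbeta}
x_\beta\in I\qquad\text{and}\qquad N(x_\beta)\subseteq[\beta=b_\beta].
\end{equation}
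For each $v\in V$, choose a countably infinite set $T_v\subseteq\{v\}\times\omega_1$ on which $\beta\mapsto b_\beta$ is constant. Let $\chi(v)$ be the constant value.

Suppose that $P$ contains all links over an edge $E$, and that $\chi$ has constant value~$b$ on~$E$. Let $Q$ be the \jzu-subsemilattice of $M$ generated by all elements $x_\beta$ and $z^\beta_i$ with $\beta\in E\times\omega_1$. Then $|Q|\leq|E|+\aleph_1<\kappa$. Hence there is an edge coordinate $\alpha=(E,b,\gamma)$ such that
\begin{equation}\label{Eq:Fresh}
\alpha\notin\supp d(x,y),\quad\text{for all }x,y\in Q.
\end{equation}
Put $J=Q\cap I$ and, for $z\in M$,
\[
A(z)=\{k\in\Lambda_\alpha\mid N(z\vee y)\cap[\alpha=k]\neq\es\text{ for all }y\in J\}.
\]
This is an intersection of projections of compact sets, so it is closed in $\Lambda_\alpha$.

\begin{sclaim}
For every $z\in M$, either $A(z)=\es$ or $A(z)=\Lambda_\alpha$.
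\end{sclaim}

\begin{proof}[Proof of Claim]
By Lemma~\ref{L:Cycle}(1), it suffices to derive a contradiction from $k\in A(z)$ and $k'\notin A(z)$. Choose $y\in J$ such that the element $x=z\vee y$ satisfies $N(x)\cap[\alpha=k']=\es$. Put $v=v_{E,k}$. As $T_v$ is countable, there is $\delta\in(\{v\}\times\omega_1)\setminus T_v$ such that
\[
\delta\notin\supp d(x\vee x_\beta,1),\quad\text{for all }\beta\in T_v.
\]
As $T_v$ is infinite, there is then $\beta\in T_v$ such that
\[
\beta\notin\supp d(x\vee z^\delta_i,x\vee z^\delta_{i+1}),\quad\text{for all }i<n(\delta).
\]
The link $p=(\alpha,\beta,\delta)$ belongs to $P$, with $a_p(b)=k'$ and $a_p(1-b)=k$. By~\eqref{Eq:xbeta}, $N(x_\beta)\subseteq[\beta=b]$. The elements $x_\beta\vee z^\delta_i$ all belong to~$Q$, so~\eqref{Eq:Fresh} gives the remaining hypothesis of Lemma~\ref{L:Erosion} for the pair $(x,x_\beta)$. We obtain
\[
N(z\vee y\vee x_\beta)\cap[\alpha=k]=\es.
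\]
As $y\vee x_\beta\in J$, this contradicts $k\in A(z)$.
\end{proof}

For $y\in J$, the set $N(y)$ is nonempty, and by~\eqref{Eq:Fresh} it does not depend on the coordinate~$\alpha$. Hence $A(0)=\Lambda_\alpha$. Clearly $A(1)=\es$. By the Claim, there is $i$ such that $A(z^\alpha_i)=\Lambda_\alpha$ and $A(z^\alpha_{i+1})=\es$. By (D4), the set $U=\bs{d(z^\alpha_i,z^\alpha_{i+1})}$ is disjoint from $[\alpha=k]$ for some $k\in\{0,\lambda_E\}$. For every $y\in J$ we have
\[
N(z^\alpha_i\vee y)\subseteq U\cup N(z^\alpha_{i+1}\vee y).
\]
Thus $k\in A(z^\alpha_i)$ implies $k\in A(z^\alpha_{i+1})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{A}]
Let $P$ be the set of all links and apply Lemma~\ref{L:Distr}. Part~(1) is Proposition~\ref{P:Lift} with $Z=\Xi$; the variety generated by the finite lattice $K$ is locally finite. Part~(2) is Proposition~\ref{P:Color}, with $\mu$ an isomorphism.
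\end{proof}

\begin{remark}
Taking for $H$ a triangle and $\kappa=\aleph_2$, we recover the negative solution of CLP in the optimal cardinality~\cite{CLP,Ruzi08}. As in~\cite{CLP}, Proposition~\ref{P:Color} also excludes weakly distributive homomorphisms, and algebras with a compatible semilattice operation with a largest element.
\end{remark}

\section{Consequences for the characterization problem}\label{S:Conseq}

\subsection{Clauses and analytic sets}
A \emph{literal} is a propositional variable or its negation. A \emph{clause} is a nonempty set of literals, read as their disjunction. To a nonempty set $\Gamma$ of clauses we attach a hypergraph $H(\Gamma)$. Its vertices are the literals, together with a new vertex~$\bot$. Its edges are the sets $\{x,\neg x\}$, for the variables~$x$, and $C\cup\{\bot\}$, for $C\in\Gamma$. The $2$-colorings that send $\bot$ to $0$ are exactly the assignments satisfying~$\Gamma$. Since the two colors can be exchanged, $H(\Gamma)$ is $2$-colorable if and only if $\Gamma$ is satisfiable.

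Say that an uncountable cardinal $\kappa$ is \emph{incompact}, if there is an unsatisfiable set of $\kappa$ clauses, each of size less than~$\kappa$, in which every subset of size less than $\kappa$ is satisfiable. The following examples cover all uncountable cardinals that are not weakly inaccessible.
\begin{itemize}
\item Successor cardinals $\kappa=\nu^+$. Use the clauses $\{y_{\gamma,j}\mid j<\nu\}$ for $\gamma<\kappa$, and $\{\neg y_{\gamma,j},\neg y_{\eta,j}\}$ for $\gamma<\eta<\kappa$ and $j<\nu$.
\item Singular cardinals. Partition $\kappa$ into sets $I_j$ of size less than $\kappa$, for $j<\cf\kappa$. Use $\{y_j\mid j<\cf\kappa\}$, all $\{\neg y_j\}\cup\{x_i\mid i\in I_j\}$, and all $\{\neg x_i\}$.
\item Regular cardinals $\kappa$ with a $\kappa$-Aronszajn tree. Use the nodes as variables. The clauses are the levels, and the sets $\{\neg s,\neg t\}$ with $s,t$ incomparable.
\end{itemize}

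Give $2^\kappa$ the product topology. Its \emph{Borel} sets are those obtained from the sets $\{f\mid f(i)=1\}$ by complements and by unions of at most $\kappa$ sets. A set is $\Sig$, or \emph{analytic}, if it is the projection of a Borel subset of $2^\kappa\times2^\kappa$. It is $\Pii$, if its complement is~$\Sig$. Both classes are closed under continuous preimages. A $\Sig$ set is \emph{complete}, if every $\Sig$ set is a continuous preimage of it. If $\kappa^{<\kappa}=\kappa$, these are the usual $\Sig$ sets of generalized descriptive set theory~\cite{FHK}, but we make no assumption on cardinal arithmetic.

A set $\Gamma$ of at most $\kappa$ clauses, in variables $x_i$ ($i<\kappa$) and at most $\kappa$ others, \emph{defines} the set of all $f\in2^\kappa$ such that $x_i\mapsto f(i)$ extends to an assignment satisfying~$\Gamma$. The next lemma is standard.

\begin{lemma}\label{L:Clauses}\hfill
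\begin{enumerate}
\item Every $\Sig$ subset of $2^\kappa$ is defined by a set of at most $\kappa$ clauses. If $\kappa$ is incompact, all these clauses can be taken of size less than~$\kappa$.
\item Some $\Sig$ subset of $2^\kappa$ is not $\Pii$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A Borel subset of $2^\kappa\times2^\kappa$ is described by a formula $\varphi$, built from literals by nonempty conjunctions and disjunctions, with at most $\kappa$ subformulas. Take a new variable $y_\psi$ for each compound subformula $\psi$, and put $y_\psi=\psi$ if $\psi$ is a literal. Use the clause $\{y_\varphi\}$, the clauses $\{\neg y_\psi,y_{\theta_j}\}$ for each conjunction $\psi=\bigwedge_j\theta_j$, and the clause $\{\neg y_\psi\}\cup\{y_{\theta_j}\mid j\}$ for each disjunction $\psi=\bigvee_j\theta_j$. They define the projection.

Now let $\{C_\gamma\mid\gamma<\kappa\}$ witness that $\kappa$ is incompact. Replace each clause $\{\ell_i\mid i<\kappa\}$ of size $\kappa$ by the clauses $C_\gamma\cup\{\ell_i\mid i<\gamma\}$, for $\gamma<\kappa$, with the $C_\gamma$ written in new variables each time. If all $\ell_i$ are false, the new clauses cannot be satisfied. If $\ell_i$ is true, it remains to satisfy the $C_\gamma$ with $\gamma\leq i$, which is possible.

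(2) Fix variables $x_i,y_i$, for $i<\kappa$. By means of a bijection between $\kappa$ and the set of pairs (ordinal below $\kappa$, literal), each $f\in2^\kappa$ codes a $\kappa$-sequence of sets of literals. Let $\Gamma_f$ consist of its nonempty terms. The set $Y$ of all $f$ that belong to the set defined by $\Gamma_f$ is~$\Sig$. If its complement were $\Sig$, it would be defined by some $\Gamma_f$, by~(1). Then $f\in Y\Leftrightarrow f\notin Y$, which is absurd.
\end{proof}

\subsection{Completeness}
A preorder on $\kappa$ is an element of $2^{\kappa\times\kappa}$, a space that we identify with~$2^\kappa$. It \emph{codes} its quotient poset. For a class $\cC$ of lattices, let $R_\kappa(\cC)$ be the set of all codes of semilattices representable in~$\cC$. The following result contains Theorem~B.

\begin{theorem}\label{T:Complete}
Let $\kappa\geq\aleph_2$ be incompact, and let $\cC$ be a class of lattices that contains a nondistributive variety~$\cV$. Then every $\Sig$ subset of $2^\kappa$ is a continuous preimage of $R_\kappa(\cC)$. In particular, $R_\kappa(\cC)$ is not $\Pii$. If $\cC$ is a variety, then $R_\kappa(\cC)$ is $\Sig$-complete.
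\end{theorem}

\begin{proof}
Let $Y\subseteq2^\kappa$ be $\Sig$, defined by a set $\Gamma$ of at most $\kappa$ clauses of size less than~$\kappa$. Let $H$ be the hypergraph of the set obtained by adding to $\Gamma$ all clauses $\{x_i\}$ and $\{\neg x_i\}$, for $i<\kappa$. For $f\in2^\kappa$, let $\cE_f$ be the set of edges of
\[
H\bigl(\Gamma\cup\{\{x_i\}\mid f(i)=1\}\cup\{\{\neg x_i\}\mid f(i)=0\}\bigr).
\]
This is a set of edges of $H$, and it is $2$-colorable if and only if $f\in Y$. Let $P_f$ be the set of all links of $H$ over edges in~$\cE_f$. By Propositions~\ref{P:Lift} and~\ref{P:Color}, $S(P_f)$ is representable in $\cV$ if $f\in Y$, and is not representable at all if $f\notin Y$.

Identify the underlying set of $S(H)$ with $\kappa$, and define a preorder on it by
\[
s\leq_fs'\quad\Longleftrightarrow\quad\bs{s}\subseteq\bs{s'}\ \text{ and }\ s_p\leq s'_p\text{ for all }p\in P_f.
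\]
By~\eqref{Eq:SF}, forgetting the components outside $P_f$ maps $S(H)$ onto $S(P_f)$. So $\leq_f$ codes $S(P_f)$, and $Y$ is the preimage of $R_\kappa(\cC)$ under the map $f\mapsto{\leq_f}$.

To see that this map is continuous, fix $s,s'$ and put $F=\supp s\cup\supp s'$. If $\bs{s}\not\subseteq\bs{s'}$, then $s\leq_fs'$ never holds. If $\bs{s}\subseteq\bs{s'}$, then $s_p\leq s'_p$ for all $p\not\subseteq F$, by~\eqref{Eq:Generic}. So the truth of $s\leq_fs'$ depends only on which of the finitely many links $p\subseteq F$ belong to~$P_f$. This depends on finitely many values of~$f$. The first assertion is proved, and the second follows from Lemma~\ref{L:Clauses}(2).

It remains to show that $R_\kappa(\cC)$ is $\Sig$ if $\cC$ is a variety. A relation of the form
\begin{equation}\label{Eq:Member}
(x,y)\in\Theta_L(u_1,v_1)\vee\dots\vee\Theta_L(u_n,v_n)
\end{equation}
holds in a lattice $L$ if and only if it holds in a finitely generated sublattice. It is expressed by a countable disjunction of existential formulas. If $|\Conc L|\leq\kappa$, there is a sublattice $L'$, of size at most~$\kappa$, that contains generators for each compact congruence of $L$, and witnesses for each true relation~\eqref{Eq:Member} among its elements. Then $\Conc L'\cong\Conc L$. So a preorder belongs to $R_\kappa(\cC)$ if and only if there are a lattice structure in $\cC$ on a quotient of $\kappa$, and an assignment of a finite set of pairs to each element of~$\kappa$, that induce an isomorphism from the coded poset onto the semilattice of compact congruences. These data can be coded by an element of $2^\kappa$, and the condition on them is Borel.
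\end{proof}

\begin{corollary}\label{C:NoChar}
Let $\cC$ be a class of lattices that contains a nondistributive variety. No sentence of the form $\forall\vec R\,\varphi$, where $\vec R$ is a family of relation variables and $\varphi$ belongs to $\mathcal{L}_{\infty,\infty}$, holds in exactly those posets that are isomorphic to $\Conc L$ for some $L\in\cC$.
\end{corollary}

\begin{proof}
Let $\nu$ be an infinite cardinal that bounds the length of the sentence and the arities of its symbols. Put $\kappa=(2^\nu)^+$, so that $\kappa^\nu=\kappa$. On a poset coded by a preorder on $\kappa$, the relations $\vec R$ can be coded by an element of~$2^\kappa$, and each quantifier string of $\varphi$ becomes a union or an intersection of $\kappa$ sets. So the codes of the models of the sentence form a $\Pii$ set. Apply Theorem~\ref{T:Complete}.
\end{proof}

\subsection{Non-absoluteness and failure of reflection}
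A clopen subset of $X$ is a finite union of boxes, each given by finitely many intervals of ordinals. By~\eqref{Eq:SF}, an element of $S(H)$ is therefore described by a finite string of coordinates, ordinals, and congruences of~$K$. The order between two elements can be read off their descriptions. Hence, for a fixed $H$ with its edge enumerations and for $\kappa=\aleph_2$, a model of ZFC and any forcing extension with the same $\aleph_1$ and $\aleph_2$ compute the same semilattice $S(H)$, up to a canonical isomorphism.

\begin{corollary}\label{C:CH}
There is an explicit distributive \jzu-semilattice $S$, of cardinality $\aleph_2$, that is representable if and only if $2^{\aleph_0}>\aleph_1$. If the Continuum Hypothesis holds, then $S$ is not representable, but it becomes representable after adding $\aleph_2$ Cohen reals.
\end{corollary}

\begin{proof}
Let $\Gamma$ consist of the following clauses, for $\gamma<\eta<\omega_2$ and $n<\omega$:
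\[
\{y_{\gamma,\eta,m}\mid m<\omega\},\qquad
\{\neg y_{\gamma,\eta,n},\,x_{\gamma,n},\,x_{\eta,n}\},\qquad
\{\neg y_{\gamma,\eta,n},\,\neg x_{\gamma,n},\,\neg x_{\eta,n}\}.
\]
They can be satisfied if and only if there are $\aleph_2$ distinct sequences $(x_{\gamma,n})_{n<\omega}$ of zeros and ones. Enumerate the edges of $H(\Gamma)$ in the order in which they are written, with $\bot$ last. Take $S=S(H(\Gamma))$, with $K=M_3$ and $\kappa=\aleph_2$, and apply Theorem~A in the ground model and in the extension. Cohen forcing preserves cardinals~\cite{Jech}.
\end{proof}

\begin{corollary}\label{C:Reflect}
Let $\kappa\geq\aleph_2$ be regular and incompact, for example a successor cardinal, and let $\cV$ be a nondistributive variety of lattices. There is a non-representable distributive \jzu-semilattice of cardinality $\kappa$ that is the union of a continuous chain of \jzu-subsemilattices, each of size less than $\kappa$ and representable in~$\cV$.
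\end{corollary}

\begin{proof}
Let $\Gamma$ witness that $\kappa$ is incompact, let $H=H(\Gamma)$, and let $P$ be the set of all links. By Theorem~A, $S(P)$ is not representable. Write $\Xi$ as the union of a continuous chain of sets $Z$ of size less than~$\kappa$. The corresponding $S_Z(P)$ form a continuous chain with union $S(P)$, and they have size less than $\kappa$ by regularity. By~\eqref{Eq:SF}, $S_Z(P)\cong S_Z(P_Z)$, where $P_Z$ is the set of all links with their three coordinates in~$Z$. These links lie over fewer than $\kappa$ edges, and any such set of edges is $2$-colorable. Proposition~\ref{P:Lift} applies.
\end{proof}

\section{Discussion}\label{S:Disc}

\subsection{What remains possible}
Theorem~\ref{T:Complete} does not exclude criteria for representability that assert the existence of some auxiliary structure. It shows that the existential second-order quantifier in such a criterion cannot be removed, and that applying the criterion is as hard as deciding the satisfiability of an arbitrary set of $\kappa$ clauses. It also leaves room for simple descriptions within restricted classes of semilattices, such as those of cardinality at most $\aleph_1$, or the distributive lattices with zero, all of which are representable~\cite{Huhn89,Schm81}.

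Some restriction on $\kappa$ is needed in Corollary~\ref{C:Reflect}. Non-representability is a $\Pii$ property, and weakly compact cardinals are $\Pii$-indescribable~\cite{Jech}. So a non-representable semilattice on a weakly compact cardinal has stationarily many non-representable initial segments.

\subsection{Open problems}
Our coloring is read off the order in which the two parts of a decomposition occur along a chain. With permuting congruences both orders are available, so the following question needs a different encoding.

\begin{problem}
Do the compact congruence semilattices of groups, of rings, or of modules form a $\Sig$-complete class in cardinality $\aleph_2$?
\end{problem}

Huhn's theorem settles the cardinalities below $\aleph_2$ for the variety of all lattices, but not for smaller varieties.

\begin{problem}
Is there a variety $\cV$ of lattices such that $R_{\aleph_1}(\cV)$ is $\Sig$-complete?
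\end{problem}

\end{document}
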